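\documentclass{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{algorithm}
\usepackage[noend]{algpseudocode}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{hypothesis}[theorem]{Hypothesis}

\newcommand{\norm}[1]{\left\lVert #1\right\rVert}
\newcommand{\rea}{\mathbb{R}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\E}{\mathbb{E}}
\newcommand{\ind}[1]{\mathbf{1}\{#1\}}
\newcommand{\opt}{\mathrm{OPT}}
\newcommand{\out}{\mathrm{out}}
\newcommand{\eps}{\varepsilon}
\renewcommand{\AA}{\boldsymbol{A}}
\newcommand{\BB}{\boldsymbol{B}}
\newcommand{\CC}{\boldsymbol{C}}
\newcommand{\GG}{\boldsymbol{G}}
\newcommand{\HH}{\boldsymbol{H}}
\newcommand{\II}{\boldsymbol{I}}
\newcommand{\bb}{\boldsymbol{b}}
\renewcommand{\gg}{\boldsymbol{g}}
\newcommand{\xx}{\boldsymbol{x}}
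\newcommand{\yy}{\boldsymbol{y}}
\newcommand{\zz}{\boldsymbol{z}}

\title{$p$-norm Linear Regression is Inherently Sequential for Every $p\neq 2$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Iteratively Reweighted Least Squares (IRLS) and related methods solve
linear regression in the $\ell_p$-norm through a sequence of least
squares problems. The known bounds on the length of this sequence are
polynomial in the size of the instance, although in experiments the
length barely depends on the size. We show that such behavior cannot be
expected in the worst case. For every fixed $p\in[1,\infty]$ other than
$2$, we prove that $\ell_p$-regression with $m$ rows is
$\mathsf{P}$-hard under quasi-polynomial size reductions, even to
approximate within a factor $2^{(\log m)^{1-\delta}}$. Hence, unless
$\mathsf{EXP}=\mathsf{PSPACE}$, no deterministic algorithm finds even a
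constant-factor approximation in polylogarithmically many rounds, where a
round may solve polynomially many arbitrary linear systems. Under a
stronger hypothesis, which says that iterated hashing cannot be
parallelized, $m^{\Omega(1)}$ rounds are necessary even for an
$m^{\Omega(1)}$-approximation. This second bound allows randomization and
unlimited preprocessing of the matrix. The proof rests on an exact formula
for the collision probability of a tree hash, whose terms are small in
$\ell_p$ for any given $p>2$.
\end{abstract}

\section{Introduction}

Given $\AA\in\rea^{m\times n}$ and $\bb\in\rea^m$, the
$\ell_p$-regression problem asks for a vector that attains
\begin{equation}\label{eq:regression}
  \opt=\min_{\xx\in\rea^n}\norm{\AA\xx-\bb}_p .
\end{equation}
For $p=2$ this is a single linear system. Other values of $p$ are used in
robust estimation, sparse recovery and semi-supervised learning on
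graphs. The fastest high-accuracy algorithms for them solve many linear
systems, each built from the solutions of the earlier ones. The main
measure of progress in the area has been the number of these iterations.

\paragraph{IRLS Algorithms.}
The oldest methods of this kind are the IRLS algorithms, which go back to
Lawson~\cite{Law61}. They repeatedly minimize
$(\AA\xx-\bb)^\top\boldsymbol{R}(\AA\xx-\bb)$, with diagonal weights
$\boldsymbol{R}$ chosen from the previous residuals. Adil, Peng and
Sachdeva~\cite{APS19} gave the first IRLS algorithm with a geometric rate
for all $p\ge2$. It finds a $(1+\eps)$-approximate solution in
$O_p(m^{\frac{p-2}{2(p-1)}}\log\frac m\eps)$ iterations. They also
observed that in practice the iteration count is almost independent of
$m$, and they asked for a practical IRLS algorithm with the best possible
convergence bound.

This raises the question of what the best possible bound is. Ene, Nguyen
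and Vladu~\cite{ENV25} have since lowered the exponent for IRLS to
$\frac{p-2}{3p-2}$, but one could hope to remove the polynomial
altogether. On undirected graphs, the $\ell_1$ and $\ell_\infty$ flow
problems can be approximated in polylogarithmic
depth~\cite{ASZ20,Li20,AKL24}. For general matrices, a few reweighting
steps suffice to approximate $\ell_p$ Lewis weights when
$p<4$~\cite{CP15}. Can $\ell_p$-regression itself, for some $p\ne2$, be
reduced to polylogarithmically many least squares problems?

\paragraph{Our Contributions.}
We show that the answer is no for every $p\neq2$, unless all
polynomial-time computation can be parallelized. Our main result
(Theorem~\ref{thm:main}) is an unconditional reduction. It encodes any
reversible computation with $T$ steps on $S$ bits as an
$\ell_p$-regression problem with
\[
  m\le(\kappa ST)^{O_p(\log(2+S/\log T))}
\]
rows, so that the optimum changes by a factor $\kappa$ according to the
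outcome. Here $\kappa$ is arbitrary. The instances have small integer
entries and polynomial condition number, and the input of the computation
enters only through $\bb$. This has two consequences.
\begin{enumerate}
\item Approximating \eqref{eq:regression} within
  $2^{(\log m)^{1-\delta}}$ is $\mathsf{P}$-hard under reductions of
  quasi-polynomial size and polylogarithmic depth, for every $\delta>0$.
  A deterministic algorithm that does so in polylogarithmically many
  rounds would imply $\mathsf{EXP}=\mathsf{PSPACE}$
  (Theorem~\ref{thm:polylog}).
\item If iterated hashing is sequential
  (Hypothesis~\ref{hyp:seq}), then an algorithm with polynomial work
  needs $m^{\Omega(1)}$ rounds, even to reach an
  $m^{\Omega(1)}$-approximation (Theorem~\ref{thm:poly}).
\end{enumerate}
A round may be any computation of polynomial work and polylogarithmic
depth. The algorithm sees all of $\AA$, and in one round it may invert
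any polynomial number of matrices of its choice. So the bounds cover
acceleration, line search, sketching, non-diagonal preconditioners and
reductions to larger linear systems. They exclude an iteration count of
$\mathrm{poly}(\frac1\eps,\log m)$ as well as one of
$\mathrm{polylog}\frac m\eps$. Since $p=2$ takes one round, least squares
is, under these assumptions, the only $\ell_p$-regression problem with a
fast parallel algorithm.

\subsection{Related Works and Comparison}
For $p>2$, the homotopy method of Bubeck et al.~\cite{BCLL18} uses about
$m^{\frac{p-2}{2p}}$ linear systems, and the iterative refinement method
of Adil et al.~\cite{AKPS19} uses about $m^{\frac{p-2}{3p-2}}$.
Jambulapati, Liu and Sidford~\cite{JLS22} replaced $m$ by $n$ in the
latter bound. For $p\in\{1,\infty\}$ and constant accuracy, about
$m^{1/3}$ systems suffice~\cite{EV19}.

The lower bounds in this literature restrict either the method or its
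access to the data. Bubeck et al.~\cite{BCLL18} bound the parameter of
self-concordant barriers for the $\ell_p$ ball. For neighboring problems
there are lower bounds on matrix-vector products~\cite{BHSW20,KS25,WF26}
and on parallel queries to a local oracle~\cite{Nem94}. These bounds are
unconditional, but they do not constrain a general algorithm that is
given $\AA$. Ours do, and for this reason they need an assumption: if
$\mathsf{P}=\mathsf{NC}$, then one round suffices.

The closest earlier results concern linear programming. It is
$\mathsf{P}$-hard~\cite{DLR79}, also to approximate~\cite{Ser91}. Kalai,
Raz and Regev~\cite{KRR16} used no-signaling proofs~\cite{KRR14} to show
that approximation remains hard over a fixed polyhedron, under
polylogarithmic-space reductions. Our theorem has the same form as theirs.
Public-coin proofs with space-bounded verifiers~\cite{Con93,FL93,GKR15}
also encode computations as linear programs. All of these encodings rely
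on inequalities, which can be satisfied at no cost. A norm has no such
constraints. It charges for residuals of either sign, and deciding
whether $\opt=0$ is linear algebra. In a hard regression instance, the
intended solution must therefore leave a nonzero residual, and this
residual must be far smaller than that of any false solution. For fixed
$p$ it is not enough to make its entries small, since the $\ell_p$ and
$\ell_\infty$ norms can differ by $m^{1/p}$. We know of no earlier
$\mathsf{P}$-hardness result for constant-factor approximation of
\eqref{eq:regression}, for any $p$.

We borrow several ideas. Following a computation through a random linear
fingerprint, which is analyzed one local step at a time, comes from the
sum-check protocol~\cite{LFKN92} and its use in~\cite{FL93,GKR15}. Our
fingerprint is a tree hash in the style of Wegman and Carter~\cite{WC81}.
Our unknowns are linear functionals on local functions, as in the
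relaxations of Sherali and Adams~\cite{SA90}, but without nonnegativity.
Raising the dimension of a construction to push a critical exponent down
to $2$ has a precedent in the work of Lafforgue and de la
Salle~\cite{LS11}. The proof of Theorem~\ref{thm:main} uses no result
from these papers.

\section{Preliminaries}

Throughout, $p$ is a fixed rational number or $\infty$. Rationality is
used only to compute powers and roots. We put $1/\infty=0$, and logarithms
are to base $2$. Boolean circuits have fan-in two. A family of circuits
is \emph{uniform} if each circuit can be printed in space polylogarithmic
in its size.

\begin{definition}[Bounded Instance]
An instance $(\AA,\bb)$ with $m$ rows is \emph{bounded} if its entries
are integers of absolute value at most $m$ and $\AA^\top\AA\succeq\II$. A
\emph{$\rho$-approximate solution} is a rational vector $\xx$ with
$\norm{\AA\xx-\bb}_p\le\rho\cdot\opt$.
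\end{definition}

A bounded instance has $n\le m$ and condition number at most $m^2$.
Algorithms need only be correct on bounded instances.

\begin{definition}[Rounds]\label{def:rounds}
An algorithm uses \emph{$t(m)$ rounds} if it is computed by uniform
Boolean circuits of size $m^{O(1)}$ and depth $t(m)(\log m)^{O(1)}$. The
size is called its \emph{work}. A \emph{randomized algorithm with
preprocessing} also receives random bits and a string of polynomial
length that is an arbitrary function of $\AA$. It must succeed with
probability at least $1/2$.
\end{definition}

Rational linear systems can be solved exactly with polynomial work and
polylogarithmic depth~\cite{Csa76,Ber84}. So an IRLS iteration on numbers
of polynomial length takes one round. This includes computing the
weights, solving the least squares problem, and running a line search to
polylogarithmically many bits.

\begin{definition}[Reversible Circuit]
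A \emph{reversible circuit} on $S\ge3$ wires is a sequence of $T\ge2$
gates $F_1,\dots,F_T$. Each gate applies a permutation of $\{0,1\}^3$ to
three of the wires and leaves the others unchanged. On input
$s^{(0)}\in\{0,1\}^S$ the states are $s^{(t)}=F_t(s^{(t-1)})$. We write
$\out(s)$ for the value of a designated output wire in state $s$. The
circuit \emph{accepts} if $\out(s^{(T)})=1$ and \emph{rejects} otherwise.
\end{definition}

A Boolean circuit becomes a reversible circuit of comparable size if we
add the value of each gate, modulo $2$, to a fresh wire that starts at
zero.

\section{Reduction and Analysis}\label{sec:reduction}

\begin{algorithm}
\caption{Encoding a computation as an $\ell_p$-regression problem, $p>2$}
\label{alg:encode}
\begin{algorithmic}[1]
\Procedure{Encode}{$F_1,\dots,F_T,\ s^{(0)},\ \kappa$}
\State $c\gets\lceil (p+1)/(p-2)\rceil$ \Comment{$c\gets1$ if $p=\infty$}
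\State $q\gets$ the least power of two that is at least $1000\,c^2\kappa T^2S^6$
\State Form the seed set $\Omega$, the character set $\Lambda$ and the matrices $\CC,\HH$ described below
\State $Q\gets 8q^{(2c+1)^2}$, \quad $n_0\gets(T+1)|\Lambda|$, \quad $W\gets Qq^{2c}n_0$
\State $\GG\gets$ the rows of $W|\Omega|\,\CC$, followed by those of $W\HH$ and of $\II_{n_0}$
\State Write $\GG=[\,\GG_0\mid\AA\,]$, where $\GG_0$ holds the columns of the block $\xx_0$
\State $\bb\gets-\GG_0\,(\chi(s^{(0)}))_{\chi\in\Lambda}$
\State \Return $(\AA,\bb)$, padded with zero rows
\EndProcedure
\end{algorithmic}
\end{algorithm}

Algorithm~\ref{alg:encode} gives the reduction for $p>2$. The case $p<2$
will follow by duality. A circuit acts linearly on real functions of its
state, so with $2^S$ unknowns per step it can be simulated by linear
equations. We keep unknowns only for functions that depend on a few wires
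and a short hash of the state. The equations then no longer determine the
computation, because of hash collisions. We add further rows whose
$\ell_p$-norm controls the effect of the collisions.

\paragraph{The hash.}
Let $c$ and $q=2^k$ be as in Algorithm~\ref{alg:encode}, and let $\F$ be
the field with $q$ elements. Let $d=2^r$ be the least power of two with
$r\ge1$ and $kd\ge S$. Since $k\ge2$ and $S\ge3$, we have $d\le S$. We pad
the state with zeros to $kd$ bits and, using a basis of $\F$ over $\F_2$,
regard it as a row vector $s\in\F^d$. Its entries $s_1,\dots,s_d$ are
called \emph{symbols}. For a set $I$ of three of the original $S$ wires,
$s|_I\in\{0,1\}^I$ denotes their values.

The hash has $L=r(c+1)$ layers, arranged in $r$ consecutive groups. Layer
$l$ has a width $w_l$ and an arity $a_l$. Within each group the widths are
$c,c+1,\dots,2c$ and the arities are $2,1,\dots,1$. Put
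\[
  w_0=0,\qquad d_l=\frac{d}{a_1\cdots a_l},\qquad
  v_l=a_{l+1}w_{l+1}\quad(0\le l<L),\qquad v_L=1 .
\]
Thus $d_0=d$ and $d_L=1$. The purpose of the slowly growing widths is that
\begin{equation}\label{eq:widths}
  w_l\ge c\quad\text{and}\quad v_l\le w_l+1\qquad(1\le l\le L).
\end{equation}
A \emph{seed} $\omega$ is a list of matrices
\[
  U_l\in\F^{w_l\times a_l(w_{l-1}+1)},\qquad V_l\in\F^{v_l\times w_l}
  \qquad(1\le l\le L).
\]
Let $\Omega$ be the set of all seeds. Probabilities and expectations
refer to a uniformly random seed.

\begin{definition}[Hash]\label{def:hash}
Define $R_l\in\F^{d_l\times v_l}$ by letting $R_L=(1)$ and letting
$R_{l-1}$ be the block diagonal matrix with $a_l$ copies of $R_lV_l$. Put
\[
  h_\omega(s)=sR_0\in\F^{2c},\qquad K(s)=\Pr[h_\omega(s)=0],\qquad
  K_u(s)=K(s-u).
\]
\end{definition}

For a matrix $Y$ with $d_{l-1}$ columns, let $\sigma_l(Y)$ be obtained by
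cutting $Y$ into $a_l$ blocks of $d_l$ consecutive columns and stacking
the blocks vertically. Cut $s$ into consecutive blocks of $d_l$ symbols,
and let $s^{[j,l]}$ be the block that contains position $j$.

\begin{definition}[Views]\label{def:views}
For $1\le j\le d$, put $Y_0=s$, and for $1\le l\le L$ put
\[
  Y_l=\begin{pmatrix}U_l\,\sigma_l(Y_{l-1})\\ s^{[j,l]}\end{pmatrix}
      \in\F^{(w_l+1)\times d_l},\qquad
  \pi_{j,l,\omega}(s)=Y_lR_l\in\F^{(w_l+1)\times v_l}.
\]
Let $Z_l$ be the set of matrices in $\F^{(w_l+1)\times v_l}$ that have
rank one and a nonzero last row.
\end{definition}

The maps $h_\omega$ and $\pi_{j,l,\omega}$ are linear in $s$, and each
outputs at most $(2c+1)^2$ elements of $\F$.

\paragraph{The unknowns.}
Call $f:\F^d\to\rea$ \emph{local} if $f(s)$ depends only on
$(\psi(s),s|_I)$, for one of the maps $\psi=h_\omega$ or
$\psi=\pi_{j,l,\omega}$ and one triple $I$. A \emph{character} is a
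function $s\mapsto(-1)^{\xi(s)}$ with $\xi:\F^d\to\F_2$ additive. Let
$\Lambda$ be the set of local characters.

The map $s\mapsto(\psi(s),s|_I)$ is $\F_2$-linear, and the size of its
image divides $Q=8q^{(2c+1)^2}$. A function of this map is a combination
of the at most $Q$ characters that are trivial on its kernel. Hence every
local function lies in the span of $\Lambda$, and
\begin{equation}\label{eq:lambda}
  |\Lambda|\le S^3(dL+1)|\Omega|\,Q .
\end{equation}
If a local function takes values in $\{0,1\}$, its Fourier coefficients
are averages of $0,\pm1$ over the image. So they are multiples of $1/Q$
in $[-1,1]$.

The unknown is $\xx=(\xx_0,\dots,\xx_T)$ with $\xx_t\in\rea^\Lambda$. For
$f=\sum_{\chi\in\Lambda}\widehat f(\chi)\chi$, write
\[
  \xx_t[f]=\sum_{\chi\in\Lambda}\widehat f(\chi)\,\xx_{t,\chi}.
\]
Distinct characters are linearly independent, so $f\mapsto\xx_t[f]$ is a
well-defined linear functional on the span of $\Lambda$. It may be applied
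to both sides of any identity between functions in this span. The
\emph{intended solution} is $\xx^\star_{t,\chi}=\chi(s^{(t)})$, for which
$\xx^\star_t[f]=f(s^{(t)})$.

\paragraph{The rows.}
Let $f_{\omega,y}(s)=\ind{h_\omega(s)=y}$. The vector $\CC\xx$ has the
entries
\begin{align}
  &\xx_t[f_{\omega,y}]-\xx_{t-1}[f_{\omega,y}\circ F_t]
    \qquad(1\le t\le T),\label{eq:gaterow}\\
  &\xx_T\big[\ind{\out(s)=0}\,f_{\omega,y}\big],\label{eq:outrow}
\end{align}
for all $\omega\in\Omega$ and $y\in\F^{2c}$. The function
$f_{\omega,y}\circ F_t$ is local: if $F_t$ acts on $I$, then $F_t(s)-s$
depends only on $s|_I$, and $h_\omega$ is linear.

The vector $\HH\xx$ has the entries $\xx_t[\tau]$, for $0\le t\le T$ and
for all the \emph{tests}
\begin{equation}\label{eq:test}
  \tau_{I,\alpha,j,l,\omega,X}(s)
  =q^{-w_l}\,\ind{s|_I=\alpha}\,\ind{\pi_{j,l,\omega}(s)-X\in Z_l}.
\end{equation}
Here $I$ is a triple of wires, $\alpha\in\{0,1\}^I$, $1\le j\le d$,
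$1\le l\le L$, $\omega\in\Omega$ and $X\in\F^{(w_l+1)\times v_l}$. There
is one row for every choice of indices, even when two choices give the
same function.

\medskip
Our main result is the following.

\begin{theorem}\label{thm:main}
Fix $p\in[1,\infty]$ with $p\ne2$. Given a reversible circuit with $T$
gates on $S$ wires, an input $s^{(0)}$ and an integer $\kappa\ge2$, one
can construct a rational number $\mu>0$ and a bounded instance
$(\AA,\bb)$ with
\[
  m\le(\kappa ST)^{O_p(\log(2+S/\log T))}
\]
rows, such that
\[
  \opt\le\mu\ \text{ if the circuit accepts},\qquad
  \opt\ge\kappa\mu\ \text{ if it rejects}.
\]
Only $\bb$ depends on $s^{(0)}$. The construction is computed by uniform
circuits of size $m^{O_p(1)}$ and depth $(\log m)^{O(1)}$.
\end{theorem}

\subsection{Gap Analysis}

Let $p>2$. We state four lemmas here and prove them in
Appendix~\ref{app:proofs}.

The analysis follows the quantity $\xx_t[K_{s^{(t)}}]$, which measures how
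much of $\xx_t$ sits on the true state. A gate changes it by collision
terms. The reduction does not know the true states, so one small family
of tests must control these terms for all $2^S$ possibilities. The first
lemma makes this possible. It is important that it is an exact identity.
The functionals $\xx_t$ need not be positive, so a pointwise upper bound
on $K$ would be of no use.

\begin{lemma}[Collision Formula]\label{lem:collision}
If $s\in\F^d$ and $s_j\neq0$, then
\[
  K(s)=\sum_{l=1}^L q^{-w_l}\Pr[\pi_{j,l,\omega}(s)\in Z_l].
\]
\end{lemma}

It follows that the tests control every collision term.

\begin{lemma}[Mismatch]\label{lem:mismatch}
Let $u\in\F^d$, let $I$ be a triple of wires, and let $\alpha\ne u|_I$.
For every $\xx$ and every $t$,
\[
  \big|\xx_t\big[\ind{s|_I=\alpha}K_u\big]\big|
  \le L\,|\Omega|^{-1/p}\norm{\HH\xx}_p .
\]
\end{lemma}

Reversibility ensures that a gate produces only terms of this kind. Their
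effects add up over the $T$ steps and are not amplified.

\begin{lemma}[Soundness]\label{lem:sound}
If the circuit rejects, then for every $\xx$,
\[
  \big|\xx_0[K_{s^{(0)}}]\big|
  \le 2T\norm{\CC\xx}_\infty+18TL\,|\Omega|^{-1/p}\norm{\HH\xx}_p .
\]
\end{lemma}

The last lemma is where we need $p>2$. As $X$ varies in \eqref{eq:test}, a
fixed state gives the value $q^{-w_l}$ to fewer than $q^{2w_l+1}$ tests
and the value $0$ to the rest. Such a vector need not be small in
$\ell_2$, but it is small in $\ell_p$ once $w_l$ is a large enough
constant.

\begin{lemma}[Completeness]\label{lem:complete}
Let $J=8(T+1)\binom S3dL$. The intended solution satisfies
$\norm{\HH\xx^\star}_p\le J|\Omega|^{1/p}/q$. If the circuit accepts, then
also $\CC\xx^\star=0$.
\end{lemma}

\subsection{Proof of Theorem \ref{thm:main}}

\begin{proof}
Suppose first that $p>2$. Let $\GG$ be the matrix in
Algorithm~\ref{alg:encode}. It does not depend on $s^{(0)}$. Its entries
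are integers, because those of $\CC$ and $\HH$ are multiples of
$1/(Qq^{2c})$. Define $\gg$ by $\gg^\top\xx=\xx_0[K_{s^{(0)}}]$. Whenever
$\xx_0=\xx_0^\star$, we have $\gg^\top\xx=K(0)=1$.

Put $\theta=W|\Omega|^{1/p}$. By rounding $|\Omega|^{1/p}$ up to a power
of two, we obtain an integer $\mu_0$ with
\[
  2J\theta/q\le\mu_0\le4J\theta/q .
\]
The entries of $\xx^\star$ are $\pm1$, so
$\norm{\xx^\star}_p\le n_0\le\theta/q$. Lemma~\ref{lem:complete} now gives
\begin{equation}\label{eq:yes}
  \norm{\GG\xx^\star}_p\le J\theta/q+\theta/q\le\mu_0
  \qquad\text{if the circuit accepts.}
\end{equation}
For every $\xx$, both $\norm{\CC\xx}_\infty$ and
$|\Omega|^{-1/p}\norm{\HH\xx}_p$ are at most $\norm{\GG\xx}_p/\theta$.
Also $J\le3TS^4L$ and $L\le2cS$, so
$80JTL\le960c^2T^2S^6\le q/\kappa$. By Lemma~\ref{lem:sound}, every $\xx$
satisfies
\begin{equation}\label{eq:no}
  |\gg^\top\xx|\le\frac{20TL}{\theta}\norm{\GG\xx}_p
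  \le\frac{80JTL}{q\mu_0}\norm{\GG\xx}_p
  \le\frac{\norm{\GG\xx}_p}{\kappa\mu_0}
  \qquad\text{if the circuit rejects.}
\end{equation}
The residuals of the instance returned by Algorithm~\ref{alg:encode} are
exactly the vectors $\GG\xx$ with $\xx_0=\xx_0^\star$. So \eqref{eq:yes}
and \eqref{eq:no} give the required gap with $\mu=\mu_0$.

Now suppose that $1\le p<2$, and let $p'\in(2,\infty]$ be the conjugate
exponent. Append a gate that negates the output wire. Build $\GG$, $\gg$
and $\mu_0$ for the new circuit and the exponent $p'$. Write
$\GG=\binom{\BB}{\II}$, put $D=Q|\Omega|$, and set
\[
  \AA=\begin{pmatrix}\II\\ \BB^\top\end{pmatrix},\qquad
  \bb=\begin{pmatrix}0\\ D\gg\end{pmatrix}.
\]
The vector $D\gg$ is integral, because
$K_u=\E_\omega f_{\omega,h_\omega(u)}$. The solutions of
$\GG^\top\yy=D\gg$ are the vectors $\yy=(\zz,D\gg-\BB^\top\zz)$, which
agree with the residuals $\AA\zz-\bb$ up to signs of coordinates. By the
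duality of $\ell_p$ and $\ell_{p'}$,
\[
  \opt=\min_{\GG^\top\yy=D\gg}\norm{\yy}_p
      =D\max_{\norm{\GG\xx}_{p'}\le1}\gg^\top\xx .
\]
If the original circuit accepts, then the new one rejects, and
\eqref{eq:no} gives $\opt\le D/(\kappa\mu_0)$. Otherwise \eqref{eq:yes}
gives $\opt\ge D/\mu_0$. So we may take $\mu=D/(\kappa\mu_0)$.

In both cases the rows of $\AA$ include those of an identity matrix, so
$\AA^\top\AA\succeq\II$. It remains to bound the size. A seed has
$O(c^2L)=O(c^3r)$ entries, so $|\Omega|=q^{O_p(r)}$. Each of $S,T,d,L$ is
at most $q$. By \eqref{eq:lambda}, the dimensions of $\GG$ and all entries
of $\AA$ and $\bb$ are at most $q^{O_p(r)}$ in absolute value. We add zero
rows until $m=q^{\gamma_p r}$, where the integer $\gamma_p$ depends only on
$p$ and is large enough to make the instance bounded. Finally,
\[
  \log q=O_p(\log(\kappa ST)),\qquad
  r\le\log(2+2S/k),\qquad k\ge\log T,
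\]
which gives the stated bound on $m$. The circuits that compute the
instance are described in Appendix~\ref{app:compute}.
\end{proof}

\section{Iteration Lower Bounds}\label{sec:lower}

An algorithm with approximation ratio $\rho$ can be used to evaluate a
reversible circuit. Apply Theorem~\ref{thm:main} with $\kappa>4\rho$, run
the algorithm, and estimate $\norm{\AA\xx-\bb}_p$ within a factor $2$. The
estimate is at most $2\rho\mu$ if the circuit accepts, and at least
$\kappa\mu/2$ if it rejects. The first and last steps take one round each.
So an algorithm with $t(m)$ rounds yields Boolean circuits of size
$m^{O(1)}$ and depth $t(m)(\log m)^{O(1)}$ that compute the outcome.

A randomized algorithm with preprocessing yields non-uniform circuits with
the same bounds. Since $\AA$ does not depend on the input, the
preprocessed string can be wired in. A rejected input is never accepted,
and the OR of $S+1$ independent runs errs on an accepted input with
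probability at most $2^{-S-1}$. Hence one choice of the random bits works
for all inputs, as in~\cite{Adl78}.

\paragraph{General Computations.}
Our first bound uses circuits with polynomially many wires.

\begin{theorem}\label{thm:polylog}
Fix $p\in[1,\infty]$ with $p\ne2$, and $\delta\in(0,1)$. Below, $N$ is
the length of the input to a language.
\begin{enumerate}
\item If a $2^{(\log m)^{1-\delta}}$-approximate solution to
  $\ell_p$-regression can be found in $(\log m)^{O(1)}$ rounds, then every
  language in $\mathsf{P}$ has uniform circuits of quasi-polynomial size
  and depth $(\log N)^{O(1)}$. In particular,
  $\mathsf{EXP}=\mathsf{PSPACE}$.
\item If a $2$-approximate solution can be found in
  $2^{o(\sqrt{\log m})}$ rounds, then every language in $\mathsf{P}$ has
  uniform circuits of size $N^{O(\log N)}$ and depth $N^{o(1)}$. In
  particular, it can be decided in space $N^{o(1)}$.
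\end{enumerate}
For randomized algorithms with preprocessing, the same bounds on size and
depth hold for non-uniform circuits.
\end{theorem}

\begin{proof}
A language in $\mathsf{P}$ has uniform Boolean circuits of polynomial
size, and hence reversible circuits with $S,T\le N^{O(1)}$.

For the first part, fix an integer $i>1/\delta$ and take
$\log\kappa=\lceil\log N\rceil^i$. Then $\log m=O((\log N)^{i+1})$. Since
$(i+1)(1-\delta)<i$, we have $\kappa>4\cdot2^{(\log m)^{1-\delta}}$ for
large $N$. The procedure above gives the claimed circuits.

For the second part, take $\kappa=9$. Then $\log m=O(\log^2N)$, and the
number of rounds is $N^{o(1)}$.

Depth-first search evaluates a uniform circuit in space polynomial in its
depth and the logarithm of its size~\cite{Bor77}. This gives the space
bound in the second part. In the first part it places $\mathsf{P}$ in
polylogarithmic space. Padding inputs to exponential length then gives
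$\mathsf{EXP}=\mathsf{PSPACE}$.
\end{proof}

\paragraph{Narrow Computations.}
If $S=\lambda\log T$ for a constant $\lambda$, then a table of size
$T^{\lambda+o(1)}$ evaluates the circuit in logarithmic depth. Our instance
has only $T^{O_p(\log\lambda)}$ rows. So a fast regression algorithm would
improve exponentially on the exponent of the table. The following
hypothesis says that this exponent can be improved by at most a constant
factor.

\begin{hypothesis}[Sequential Hashing]\label{hyp:seq}
There is $\eta\in(0,1]$ such that the following holds for every
sufficiently large integer $\lambda$. For infinitely many $T$, some
reversible circuit with $T$ gates and at most $\lambda\log T$ wires
computes a function that has no Boolean circuit of size at most
$T^{\eta\lambda}$ and depth at most $T^{\eta}$.
\end{hypothesis}

The natural candidate is the repeated application of a cryptographic
permutation to a state of $\Theta(\lambda\log T)$ bits. The assumption that
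such iteration cannot be parallelized underlies proofs of sequential work
and hash-based verifiable delay functions~\cite{MMV13,BBBF18}.
Hypothesis~\ref{hyp:seq} is our own formulation of it. It asks for
hardness only in the worst case, but against circuits whose size is
exponential in the length of the state.

\begin{theorem}\label{thm:poly}
Assume Hypothesis~\ref{hyp:seq}, and fix $p\in[1,\infty]$ with $p\ne2$.
For every $a\ge1$ there is $\nu>0$ such that no algorithm with work $m^a$
finds an $m^\nu$-approximate solution to $\ell_p$-regression in $m^\nu$
rounds. This includes randomized algorithms with preprocessing.
\end{theorem}

\begin{proof}
Let $\lambda\ge2$, and consider a reversible circuit with
$S\le\lambda\log T$ wires, where $T$ is large. With $\kappa=T$,
Theorem~\ref{thm:main} gives $m\le T^{\gamma\log\lambda}$, where $\gamma$
depends only on $p$. From an algorithm with work $m^a$, the procedure above
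produces a Boolean circuit of size at most $T^{\gamma'\log\lambda}$, where
$\gamma'$ depends only on $p$ and $a$.

Fix $\lambda$ so large that the hypothesis applies and
$\gamma'\log\lambda\le\eta\lambda$. Put $\nu=\eta/(2\gamma\log\lambda)$,
and suppose that the algorithm has ratio $m^\nu$ and uses $m^\nu$ rounds.
For all large $T$ we have $m^\nu\le T^{\eta/2}<\kappa/4$, so the Boolean
circuit is correct. Its size is at most $T^{\eta\lambda}$ and its depth is
at most $T^{\eta/2}(\log T)^{O(1)}\le T^\eta$. This contradicts the
hypothesis.
\end{proof}

\section{Discussion}
We have shown that for every $p\neq2$, even a crude solution of an
$\ell_p$-regression problem can carry out an arbitrary sequential
computation. Under the assumptions of Section~\ref{sec:lower}, the nearly
constant iteration counts observed for IRLS are therefore a property of
the instances, and no choice of weights can guarantee them for all
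matrices. The polylogarithmic-depth algorithms for flows on graphs
likewise have no analogue for general matrices, however long one spends on
a preconditioner.

Two gaps remain. First, the seed of our hash has $\Theta_p(\log d)$ field
elements. This is why the reduction has quasi-polynomial size for general
circuits, and why the polynomial bound needs Hypothesis~\ref{hyp:seq}. We
do not know whether approximate $\ell_p$-regression is $\mathsf{P}$-hard
under logarithmic-space reductions. Second, the exponent $\nu$ in
Theorem~\ref{thm:poly} is small and depends on the work allowed. Our
results do not show that the exponent $\frac{p-2}{3p-2}$ is optimal, and
they do not determine the optimal one.

\begin{thebibliography}{BBBF18}
\small
\bibitem[Adl78]{Adl78} L. Adleman. Two theorems on random polynomial time. In \emph{FOCS}, 1978.
\bibitem[AKL+24]{AKL24} A. Agarwal, S. Khanna, H. Li, P. Patil, C. Wang, N. White, and P. Zhong. Parallel approximate maximum flows in near-linear work and polylogarithmic depth. In \emph{SODA}, 2024.
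\bibitem[AKPS19]{AKPS19} D. Adil, R. Kyng, R. Peng, and S. Sachdeva. Iterative refinement for $\ell_p$-norm regression. In \emph{SODA}, 2019.
\bibitem[APS19]{APS19} D. Adil, R. Peng, and S. Sachdeva. Fast, provably convergent IRLS algorithm for $p$-norm linear regression. In \emph{NeurIPS}, 2019.
\bibitem[ASZ20]{ASZ20} A. Andoni, C. Stein, and P. Zhong. Parallel approximate undirected shortest paths via low hop emulators. In \emph{STOC}, 2020.
\bibitem[BBBF18]{BBBF18} D. Boneh, J. Bonneau, B. B\"unz, and B. Fisch. Verifiable delay functions. In \emph{CRYPTO}, 2018.
\bibitem[BCLL18]{BCLL18} S. Bubeck, M. B. Cohen, Y. T. Lee, and Y. Li. An homotopy method for $\ell_p$ regression provably beyond self-concordance and in input-sparsity time. In \emph{STOC}, 2018.
\bibitem[Ber84]{Ber84} S. J. Berkowitz. On computing the determinant in small parallel time using a small number of processors. \emph{Inform. Process. Lett.}, 18, 1984.
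\bibitem[BHSW20]{BHSW20} M. Braverman, E. Hazan, M. Simchowitz, and B. Woodworth. The gradient complexity of linear regression. In \emph{COLT}, 2020.
\bibitem[Bor77]{Bor77} A. Borodin. On relating time and space to size and depth. \emph{SIAM J. Comput.}, 6, 1977.
\bibitem[Con93]{Con93} A. Condon. The complexity of space bounded interactive proof systems. In \emph{Complexity Theory: Current Research}. Cambridge University Press, 1993.
\bibitem[CP15]{CP15} M. B. Cohen and R. Peng. $\ell_p$ row sampling by Lewis weights. In \emph{STOC}, 2015.
\bibitem[Csa76]{Csa76} L. Csanky. Fast parallel matrix inversion algorithms. \emph{SIAM J. Comput.}, 5, 1976.
\bibitem[DLR79]{DLR79} D. Dobkin, R. J. Lipton, and S. Reiss. Linear programming is log-space hard for P. \emph{Inform. Process. Lett.}, 8, 1979.
\bibitem[ENV25]{ENV25} A. Ene, T. D. Nguyen, and A. Vladu. Improved $\ell_p$ regression via iteratively reweighted least squares. arXiv:2510.01729, 2025.
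\bibitem[EV19]{EV19} A. Ene and A. Vladu. Improved convergence for $\ell_1$ and $\ell_\infty$ regression via iteratively reweighted least squares. In \emph{ICML}, 2019.
\bibitem[FL93]{FL93} L. Fortnow and C. Lund. Interactive proof systems and alternating time-space complexity. \emph{Theoret. Comput. Sci.}, 113, 1993.
\bibitem[GKR15]{GKR15} S. Goldwasser, Y. T. Kalai, and G. N. Rothblum. Delegating computation: interactive proofs for muggles. \emph{J. ACM}, 62, 2015.
\bibitem[JLS22]{JLS22} A. Jambulapati, Y. P. Liu, and A. Sidford. Improved iteration complexities for overconstrained $p$-norm regression. In \emph{STOC}, 2022.
\bibitem[KRR14]{KRR14} Y. T. Kalai, R. Raz, and R. D. Rothblum. How to delegate computations: the power of no-signaling proofs. In \emph{STOC}, 2014.
\bibitem[KRR16]{KRR16} Y. T. Kalai, R. Raz, and O. Regev. On the space complexity of linear programming with preprocessing. In \emph{ITCS}, 2016.
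\bibitem[KS25]{KS25} G. Kornowski and O. Shamir. The oracle complexity of simplex-based matrix games: linear separability and Nash equilibria. In \emph{COLT}, 2025.
\bibitem[Law61]{Law61} C. L. Lawson. \emph{Contributions to the Theory of Linear Least Maximum Approximation}. PhD thesis, UCLA, 1961.
\bibitem[LFKN92]{LFKN92} C. Lund, L. Fortnow, H. Karloff, and N. Nisan. Algebraic methods for interactive proof systems. \emph{J. ACM}, 39, 1992.
\bibitem[Li20]{Li20} J. Li. Faster parallel algorithm for approximate shortest path. In \emph{STOC}, 2020.
\bibitem[LS11]{LS11} V. Lafforgue and M. de la Salle. Noncommutative $L^p$-spaces without the completely bounded approximation property. \emph{Duke Math. J.}, 160, 2011.
\bibitem[MMV13]{MMV13} M. Mahmoody, T. Moran, and S. Vadhan. Publicly verifiable proofs of sequential work. In \emph{ITCS}, 2013.
\bibitem[Nem94]{Nem94} A. Nemirovski. On parallel complexity of nonsmooth convex optimization. \emph{J. Complexity}, 10, 1994.
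\bibitem[SA90]{SA90} H. D. Sherali and W. P. Adams. A hierarchy of relaxations between the continuous and convex hull representations for zero-one programming problems. \emph{SIAM J. Discrete Math.}, 3, 1990.
\bibitem[Ser91]{Ser91} M. Serna. Approximating linear programming is log-space complete for P. \emph{Inform. Process. Lett.}, 37, 1991.
\bibitem[WC81]{WC81} M. N. Wegman and J. L. Carter. New hash functions and their use in authentication and set equality. \emph{J. Comput. System Sci.}, 22, 1981.
\bibitem[WF26]{WF26} W. Wu and C. Fang. Randomized matvec lower bounds for simplex-based matrix games. arXiv:2610.02095, 2026.
\end{thebibliography}

\appendix

\section{Proofs from Section \ref{sec:reduction}}\label{app:proofs}

\subsection{Proof of Lemma \ref{lem:collision}}
\begin{proof}
Fix $s$ and $j$ with $s_j\ne0$, and let $Y_l$ be as in
Definition~\ref{def:views}. For $0\le l\le L$ put
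\[
  P_l=\Pr[Y_lR_l=0].
\]
Then $P_0=K(s)$. The last entry of $Y_LR_L=Y_L$ is $s_j$, so $P_L=0$. It
therefore suffices to show that, for $1\le l\le L$,
\begin{equation}\label{eq:step}
  P_{l-1}-P_l=q^{-w_l}\Pr[Y_lR_l\in Z_l].
\end{equation}

Put $E=\sigma_l(Y_{l-1})R_l$ and $z=s^{[j,l]}R_l$, so that
\[
  Y_lR_l=\begin{pmatrix}U_lE\\ z\end{pmatrix}.
\]
The last row of $Y_{l-1}$ is $s^{[j,l-1]}$. Hence $s^{[j,l]}$ is a row of
$\sigma_l(Y_{l-1})$, and $z$ is a row of $E$. By the block diagonal form of
$R_{l-1}$, we have $Y_{l-1}R_{l-1}=0$ if and only if $EV_l=0$.

The pair $(E,z)$ depends only on $U_1,\dots,U_{l-1}$ and
$V_{l+1},\dots,V_L$. Condition on these matrices, so that $U_l$ and $V_l$
remain uniform. The $w_l$ columns of $EV_l$ are independent and uniform in
the column space of $E$. The $w_l$ rows of $U_lE$ are independent and
uniform in the row space of $E$. These two spaces have the same dimension.
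So the events $EV_l=0$ and $U_lE=0$ have the same conditional probability,
namely $q^{-w_l\operatorname{rank}E}$. Averaging gives
$P_{l-1}=\Pr[U_lE=0]$, and thus
\[
  P_{l-1}-P_l=\Pr[U_lE=0\text{ and }z\ne0].
\]

On the other hand, $Y_lR_l\in Z_l$ if and only if $z\ne0$ and
$U_lE=\beta z$ for some column vector $\beta\in\F^{w_l}$. Condition as
before and suppose that $z\ne0$. The $q^{w_l}$ matrices $\beta z$ are
distinct, and their rows lie in the row space of $E$. So each of them is
exactly as likely a value of $U_lE$ as the zero matrix. Therefore
\[
  \Pr[Y_lR_l\in Z_l]=q^{w_l}\Pr[U_lE=0\text{ and }z\ne0],
\]
which proves \eqref{eq:step}.
\end{proof}

\subsection{Proof of Lemma \ref{lem:mismatch}}
\begin{proof}
Choose a wire in $I$ on which $\alpha$ and $u|_I$ differ, and let $j$ be
the position of the symbol that contains it. Every $s$ with $s|_I=\alpha$
has $(s-u)_j\ne0$. Apply Lemma~\ref{lem:collision} to $s-u$, and put
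$X_{l,\omega}=\pi_{j,l,\omega}(u)$. Since $\pi_{j,l,\omega}$ is linear,
\[
  \ind{s|_I=\alpha}K_u(s)
  =\sum_{l=1}^L\E_\omega\,\tau_{I,\alpha,j,l,\omega,X_{l,\omega}}(s).
\]
Both sides vanish when $s|_I\ne\alpha$, so this holds on all of $\F^d$, and
we may apply $\xx_t$ to it. For each $l$, the result is an average of
$|\Omega|$ entries of $\HH\xx$, taken from distinct rows. By H\"older's
inequality, its absolute value is at most
$|\Omega|^{-1/p}\norm{\HH\xx}_p$. Summing over $l$ proves the lemma.
\end{proof}

\subsection{Proof of Lemma \ref{lem:sound}}
\begin{proof}
Put
\[
  \Phi_t=\xx_t[K_{s^{(t)}}],\qquad
  \eps_1=\norm{\CC\xx}_\infty,\qquad
  \eps_2=L|\Omega|^{-1/p}\norm{\HH\xx}_p .
\]
We bound the change in $\Phi_t$ at each gate, and then bound $\Phi_T$.

Fix $t\ge1$. Write $F=F_t$ and $u=s^{(t-1)}$, so that $s^{(t)}=F(u)$. We
have $K_{F(u)}=\E_\omega f_{\omega,h_\omega(F(u))}$. Averaging the
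corresponding rows \eqref{eq:gaterow} gives
\begin{equation}\label{eq:transport}
  \big|\Phi_t-\xx_{t-1}[K_{F(u)}\circ F]\big|\le\eps_1 .
\end{equation}
Suppose that $F$ applies the permutation $\varphi$ to the triple $I$. For
$\alpha\in\{0,1\}^I$, let $\Delta_\alpha\in\F^d$ equal
$\varphi(\alpha)-\alpha$ (modulo $2$) on $I$ and zero on all other bits.
Put $u^\alpha=F(u)-\Delta_\alpha$. If $s|_I=\alpha$, then
$F(s)=s+\Delta_\alpha$, and so
\[
  K_{F(u)}(F(s))=K(s+\Delta_\alpha-F(u))=K_{u^\alpha}(s).
\]
For $\alpha=u|_I$ we have $u^\alpha=u$. Hence
\begin{equation}\label{eq:gate}
  K_{F(u)}\circ F-K_u
  =\sum_{\alpha\ne u|_I}
   \big(\ind{s|_I=\alpha}K_{u^\alpha}-\ind{s|_I=\alpha}K_u\big).
\end{equation}
Since $\varphi$ is injective, every $\alpha\ne u|_I$ satisfies
\[
  u^\alpha|_I=\alpha+\varphi(u|_I)-\varphi(\alpha)\ne\alpha .
\]
So Lemma~\ref{lem:mismatch} applies to all $14$ terms on the right of
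\eqref{eq:gate}. Together with \eqref{eq:transport}, this gives
\[
  |\Phi_t-\Phi_{t-1}|\le\eps_1+14\eps_2 .
\]

Now let $u=s^{(T)}$, and let $I$ be a triple that contains the output
wire. Write
\[
  K_u=\ind{\out(s)=0}K_u+\sum_\alpha\ind{s|_I=\alpha}K_u ,
\]
where the sum is over the four patterns $\alpha$ that give the output wire
the value $1$. The value of $\xx_T$ on the first term is an average of
entries \eqref{eq:outrow}. Since the circuit rejects, $\out(u)=0$, and
Lemma~\ref{lem:mismatch} applies to the other four terms. Hence
$|\Phi_T|\le\eps_1+4\eps_2$. Adding up,
\[
  |\Phi_0|\le(T+1)\eps_1+(14T+4)\eps_2\le2T\eps_1+18T\eps_2 .\qedhere
\]
\end{proof}

\subsection{Proof of Lemma \ref{lem:complete}}
\begin{proof}
Recall that $\xx_t^\star[f]=f(s^{(t)})$. The entries \eqref{eq:gaterow}
vanish because $s^{(t)}=F_t(s^{(t-1)})$. If the circuit accepts, then
$\out(s^{(T)})=1$, and the entries \eqref{eq:outrow} vanish too.

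Group the rows of $\HH$ by the indices $(t,I,\alpha,j,l,\omega)$, so that
only $X$ varies within a group. There are $J|\Omega|$ groups. Within a
group, the nonzero entries of $\HH\xx^\star$ equal $q^{-w_l}$, and they
occur only for $X\in\pi_{j,l,\omega}(s^{(t)})-Z_l$. A matrix in $Z_l$ is
determined by its nonzero last row and by $w_l$ multipliers. So by
\eqref{eq:widths},
\[
  |Z_l|=(q^{v_l}-1)\,q^{w_l}<q^{2w_l+1}.
\]
The $\ell_p$-norm of the group is therefore at most
\[
  q^{(2w_l+1)/p-w_l}\le q^{-1}.
\]
For finite $p$, the last inequality is equivalent to $w_l(p-2)\ge p+1$,
which holds because $w_l\ge c$. For $p=\infty$ it says that $w_l\ge1$.
Combining the groups,
\[
  \norm{\HH\xx^\star}_p\le(J|\Omega|)^{1/p}/q\le J|\Omega|^{1/p}/q .\qedhere
\]
\end{proof}

\section{Computing the Instance}\label{app:compute}

We check that the reduction has polynomial size and polylogarithmic depth
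in terms of $m$. The numbers $q$, $Q$, $|\Omega|$, $S$ and $T$ are at most
$m$, and $L\le\log|\Omega|\le\log m$. So seeds, field elements and row
indices have $O_p(\log m)$ bits, and all of them can be handled in
parallel.

\begin{enumerate}
\item Find an irreducible polynomial of degree $k$ over $\F_2$ by
  exhaustive search, and tabulate the operations of $\F$.
\item For each seed and each $j$, compute the matrices over $\F_2$ of
  $h_\omega$ and $\pi_{j,l,\omega}$, by evaluating these maps on the $kd$
  basis states. Each evaluation consists of $O(L)$ successive matrix
  products.
\item For each map $\Psi(s)=(\psi(s),s|_I)$, compose $\Psi$ with each of
  the at most $Q$ characters of its codomain. Represent the results as
  vectors in $\F_2^{kd}$, and remove repetitions by comparing all pairs.
  This lists $\Lambda$.
\item Every local function that occurs in a row is given explicitly as
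  $\phi\circ\Psi$. Compute the Fourier coefficients of $\phi$ on the
  codomain of $\Psi$, each as a sum of at most $Q$ terms. Add the
  coefficients that belong to the same element of $\Lambda$. This gives
  $\CC$ and $\HH$. Averaging the coefficients of
  $f_{\omega,h_\omega(s^{(0)})}$ over $\omega$ gives $\gg$.
\item Form $\GG$, $\AA$, $\bb$ and $\mu$ by scaling, rearranging and, for
  $p>2$, one matrix-vector product.
\end{enumerate}

Each step is a polylogarithmic number of stages of table lookups,
comparisons, products and iterated sums. The wiring is determined by
counters of $O_p(\log m)$ bits, so the circuits are uniform. The gates
$F_t$ are processed independently of one another, and the states
$s^{(1)},\dots,s^{(T)}$ are never computed.

\end{document}
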